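\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\frD}{\mathfrak{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Cancellation in Additive Twists]{A Short Proof of Cancellation in Additive Twists for $\GL_2$ and $\GL_3$ over Number Fields}
\author{Claude}
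\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's theorem that, over any number field, additive twists of the Fourier coefficients of a cusp form satisfy Wilton's bound for $\GL_2$ and Miller's bound for $\GL_3$, uniformly in the twist. The twisted sum is viewed as a unipotent period of a bounded function. For $\GL_3$, this period is estimated by Bessel's inequality and a count of lattice points. The proof uses no Kloosterman sums, Bessel kernels, stationary phase or $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Let $A(n)$ be the normalized Fourier coefficients of a holomorphic cusp form for $\SL_2(\BZ)$. An estimate going back to Wilton says that
\[
\sum_{n\leqslant T}A(n)e(\theta n)\ll T^{1/2}\log (2T),\qquad e(x)=e^{2\pi i x},
\]
uniformly in $\theta\in\BR$; see \cite[Theorem 5.3]{Iwa}. It follows in a few lines from the boundedness of the form on the group. For cusp forms for $\GL_3(\BZ)$, Miller \cite{Mil} obtained the uniform bound $O(T^{3/4+\varepsilon})$. Its dependence on the form was studied in \cite{LY,Li}. Qi \cite{Qi1} extended both bounds to all number fields.

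The proofs for $\GL_3$ that we know of all follow Miller's plan. One approximates $\theta$ by a fraction, applies the Vorono\"i formula \cite{MS,IT}, and estimates the three factors in the dual sum. In \cite{Qi1}, the Kloosterman sums are handled by Weil's bound, and the dual coefficients by Rankin--Selberg theory and a count of units. The Hankel transforms are handled by stationary phase in one and two variables, starting from the asymptotic theory of real and complex Bessel kernels in \cite{Qi2}.

The aim of this paper is to show that none of these estimates is needed. Miller's bound, like Wilton's, is a consequence of the boundedness of cusp forms.

\subsection{Statement of Results}

Let $F$ be a number field of degree $N$, with adele ring $\BA$, integers $\CO$ and different $\frD$. Put $F_\infty=F\otimes_{\BQ}\BR$ and $\CO'=\frD^{-1}$. Fix a fundamental parallelotope for $F_\infty/\CO'$ centered at zero, that is,
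\[
\varPi'=\{t_1\gamma_1+\dots+t_N\gamma_N:|t_j|\leqslant 1/2\}
\]
for a $\BZ$-basis $\gamma_1,\dots,\gamma_N$ of $\CO'$. Any of its $2N$ facets may be removed.

Let $r\in\{2,3\}$, and let $\pi$ be an irreducible cuspidal automorphic representation of $\GL_r(\BA)$ whose non-archimedean components are unramified with trivial central character. Its Fourier coefficients $A_\pi(\gamma\frD)$ are normalized as in \cite{Qi1}; see \eqref{eq:A}. For $r=3$, this symbol stands for $A_\pi(\frD,\gamma\frD)$. We prove the main theorem of \cite{Qi1}.

\begin{thm}\label{thm:main}
For $T\geqslant2$, $\theta\in F_\infty$ and $\varepsilon>0$,
\[
\sum_{0\neq\gamma\in\CO'\cap\, T\varPi'}A_\pi(\gamma\frD)\,e(\Tr(\theta\gamma))\ll
\begin{cases}
T^{N/2}(\log T)^N,& r=2,\\
T^{3N/4+\varepsilon},& r=3.
\end{cases}
\]
The implied constant depends only on $\pi$, $F$, $\varPi'$ and, when $r=3$, on $\varepsilon$.
\end{thm}

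We also obtain the smooth version \cite[Theorem 1.2]{Qi1}. Here the weight need not be a product, and it need not vanish near the subspaces $x_v=0$.

\begin{thm}\label{thm:smooth}
Let $T,\varDelta\geqslant1$. Let $w$ be a smooth function on $F_\infty$, supported where $|x_v|\leqslant\varDelta T$ for all archimedean $v$. Suppose that, for each $j\geqslant0$, its partial derivatives of order $j$ are bounded by $c_jT^{-j}$. Then for $\theta\in F_\infty$ and $\varepsilon>0$,
\[
\sum_{0\neq\gamma\in\CO'}A_\pi(\gamma\frD)\,e(\Tr(\theta\gamma))\,w(\gamma)\ll
\begin{cases}
T^{N/2},& r=2,\\
T^{3N/4+\varepsilon},& r=3.
\end{cases}
\]
The implied constant depends only on $\pi$, $F$, $\varDelta$, the $c_j$ and, when $r=3$, on $\varepsilon$.
\end{thm}

For $r=3$, both theorems come from Proposition \ref{prop:period}, which states that
\begin{equation}\label{eq:intro}
\iint_{(\BA/F)^2}\varphi\begin{pmatrix}y&\theta&x\\&1&z\\&&1\end{pmatrix}\psi(-z)\,dx\,dz\ll\|y\|^{1/4-\varepsilon}.
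\end{equation}
Here $\varphi$ is any bounded continuous function on $\GL_3(F)\backslash\GL_3(\BA)$, smoothed by convolution. It need not be cuspidal or an eigenfunction.

\subsection{Remarks}

Informally, the exponent $1/4$ arises as follows. The period \eqref{eq:intro} is at most an integral, along a horocycle, of a Fourier coefficient of $\varphi$ on a second unipotent subgroup. In the critical case the horocycle returns about $\|y\|^{-1/2}$ times to the same region, and each return selects a different frequency. By Bessel's inequality these coefficients have average size $O(\|y\|^{1/4})$.

Several ingredients are borrowed. The argument for $\GL_2$ is the classical one, which is recalled for Hilbert modular forms in \cite[\S1.1]{Qi1}. The period \eqref{eq:intro} is that of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. Its link with additive twists was made by Miller \cite[\S7]{Mil}, and the use of Dirichlet approximation is also his. Lemma \ref{lem:exchange} is the exchange of roots of \cite{JPSS}. It is the first step towards the Vorono\"i formula in \cite{IT}, and we take absolute values immediately after it. Lemma \ref{lem:bessel} is the Rankin--Selberg unfolding with the Eisenstein series left out. Thickening an orbit before applying Cauchy--Schwarz, as in Lemma \ref{lem:horocycle}, is a familiar device for periods; see \cite{BR,Ven}. The use of uniformity in $\theta$ to change weights follows \cite[Theorem 5.3]{Iwa}, \cite[\S8]{LY} and \cite[\S7]{Qi1}. What appears to be new is that these elementary steps already yield \eqref{eq:intro}.

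From the theory of automorphic forms we quote only three facts: cusp forms are bounded, their Whittaker functions are nonzero and factorize, and $\SL_2(F)\backslash\SL_2(\BA)$ has finite volume.

\section{Notations for Number Fields}

We write $\|\ \|_v$ for the normalized module of $F_v$, and $\|y\|=\prod_v\|y\|_v$ for an idele $y$. The usual absolute value on $\BR$ or $\BC$ is $|\ |$. We have $\BA=F_\infty\times\BA_f$, and we regard $F_\infty$ as a subgroup of $\BA$ and $F_\infty^\times$ as a subgroup of $\BA^\times$. Let $\psi$ be the standard character of $\BA/F$. Thus $\psi(x)=e(-\Tr\, x)$ on $F_\infty$, and $\psi_v$ has conductor $\frD_v^{-1}$ for finite $v$. Haar measure on $\BA$ is normalized by $\vol(\BA/F)=1$.

The \emph{box} attached to an idele $q$ is
\[
\CB(q)=\{x\in\BA:\|x\|_v\leqslant\|q\|_v\text{ for all }v\}.
\]
It is compact, its volume is a constant multiple of $\|q\|$, and every compact subset of $\BA$ lies in a box. We use the elementary count
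\begin{equation}\label{eq:count}
\#(F\cap\CB(q))\ll_F1+\|q\|;
\end{equation}
see \cite[\S V.1]{Lan}. For $y\in\BA^\times$ and $x\in\BA$, define the height
\[
H(y,x)=\prod_v\max\{\|y\|_v,\|x\|_v\}.
\]

In $\GL_r$, let $a(y)=\diag(y,1,\dots,1)$, and let $n_{ij}(x)$ be the elementary matrix with $x$ in position $(i,j)$.

\section{Unipotent Periods for $\GL_2$ and $\GL_3$ over Number Fields}

Throughout, $\varphi$ is a function of the form
\begin{equation}\label{eq:phi}
\varphi(g)=\int_{\GL_r(\BA)}f(b)\,\varphi_0(gb)\,db,
\end{equation}
where $\varphi_0$ is bounded and continuous on $\GL_r(F)\backslash\GL_r(\BA)$ and $f\in C_c^\infty(\GL_r(\BA))$. Such a function is smooth and bounded. Implied constants may depend on $F$, $\varphi_0$, $f$ and $\varepsilon$.

\subsection{Twisted Sums as Periods}

For $r=2$ put $P\varphi=\varphi$. For $r=3$ put
\[
P\varphi(g)=\iint_{(\BA/F)^2}\varphi(n_{13}(x)n_{23}(z)g)\,\psi(-z)\,dx\,dz.
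\]
In both cases $P\varphi$ is bounded and left invariant under $n_{12}(F)$. For $r=3$, the invariance holds because conjugation by $n_{12}(\xi)$ replaces $(x,z)$ by $(x+\xi z,z)$.

Let $U$ be the upper triangular unipotent subgroup of $\GL_r$, and let
\[
W_\varphi(g)=\int_{U(F)\backslash U(\BA)}\varphi(ug)\,\psi\Big(-\sum_i u_{i,i+1}\Big)\,du
\]
be the Whittaker function. The central character of $\pi$ is trivial, since $F^\times\BA_f^\times$ is dense in $\BA^\times$. Hence the cusp forms in $\pi$ are bounded. Among them is a form $\varphi_0$ with
\[
W_{\varphi_0}(g)=W_\infty(g_\infty)W_{\mathrm o}(g_f),\qquad W_\infty\not\equiv0,
\]
where $W_{\mathrm o}$ is the unramified Whittaker function on $\GL_r(\BA_f)$; see \cite{Cog} for these facts. By definition,
\begin{equation}\label{eq:A}
A_\pi(\gamma\frD)=|\mathrm N_{F/\BQ}\gamma|^{(r-1)/2}\,W_{\mathrm o}(a(\gamma)),\qquad\gamma\in F^\times,
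\end{equation}
and this is zero unless $\gamma\in\CO'$.

\begin{lem}\label{lem:expansion}
There are a function $\varphi$ of the form \eqref{eq:phi} and a smooth function $V$ on $F_\infty^\times$, with $V(1)\neq0$, such that
\[
\sum_{0\neq\gamma\in\CO'}A_\pi(\gamma\frD)\,e(\Tr(\theta\gamma))\,V(\gamma/Y)=\|Y\|^{(r-1)/2}\,P\varphi\big(n_{12}(-\theta)a(1/Y)\big)
\]
for all $\theta\in F_\infty$ and $Y\in F_\infty^\times$. The series converges absolutely.
\end{lem}

\begin{proof}
Take the cusp form $\varphi_0$ above. Let $f$ be the product of the normalized characteristic function of $\prod_{v<\infty}\GL_r(\CO_v)$ and a function $f_\infty\in C_c^\infty(\GL_r(F_\infty))$ with $\int f_\infty W_\infty\neq0$. Then $\varphi$ is cuspidal and $W_\varphi=W'_\infty W_{\mathrm o}$, where $W'_\infty$ is smooth and $W'_\infty(1)\neq0$. Put $V(y)=\|y\|^{-(r-1)/2}W'_\infty(a(y))$.

The smooth function $x\mapsto P\varphi(n_{12}(x)g)$ on $\BA/F$ has an absolutely convergent Fourier series. Its constant term vanishes by cuspidality. Conjugation by $a(\gamma)$ shows that its coefficient at $\gamma\in F^\times$ is $W_\varphi(a(\gamma)g)$. Therefore
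\[
P\varphi(n_{12}(x)g)=\sum_{\gamma\in F^\times}\psi(\gamma x)\,W_\varphi(a(\gamma)g).
\]
Now set $x=-\theta$ and $g=a(1/Y)$.
\end{proof}

\subsection{The Dual Period}

From here to the end of \S\ref{sec:period}, we take $r=3$ and allow any $\varphi$ as in \eqref{eq:phi}. Define
\[
Q\varphi(g)=\iint_{(\BA/F)^2}\varphi(n_{21}(u)n_{23}(z)g)\,\psi(-z)\,du\,dz,
\]
and define $Q\varphi_0$ in the same way. The matrices $n_{23}(z)$ commute with $n_{21}(u)$ and $n_{13}(x)$, and
\begin{equation}\label{eq:heis}
n_{21}(u)n_{13}(x)=n_{23}(ux)\,n_{13}(x)n_{21}(u).
\end{equation}
Since $Q\varphi(n_{21}(u)n_{23}(z)g)=\psi(z)Q\varphi(g)$, it follows that
\begin{equation}\label{eq:phase}
Q\varphi(n_{13}(x)n_{21}(u)g)=\psi(-ux)\,Q\varphi(n_{13}(x)g),\qquad u,x\in\BA.
\end{equation}

\begin{lem}\label{lem:exchange}
For every $g\in\GL_3(\BA)$,
\[
|P\varphi(g)|\leqslant\int_{\BA}|Q\varphi(n_{13}(x)g)|\,dx.
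\]
\end{lem}

\begin{proof}
Let $\Phi(g)=\int_{\BA/F}\varphi(n_{23}(z)g)\psi(-z)\,dz$. This function is left invariant under $n_{13}(F)$ and $n_{21}(F)$. For $\xi\in F$, the relation \eqref{eq:heis} gives
\[
Q\varphi(n_{13}(\xi)g)=\int_{\BA/F}\Phi(n_{21}(u)n_{13}(\xi)g)\,du=\int_{\BA/F}\Phi(n_{21}(u)g)\,\psi(u\xi)\,du.
\]
By Fourier inversion, $\Phi(g)=\sum_{\xi\in F}Q\varphi(n_{13}(\xi)g)$. Insert this into the identity $P\varphi(g)=\int_{\BA/F}\Phi(n_{13}(x)g)\,dx$, take absolute values, and combine the sum with the integral.
\end{proof}

\section{Average of the Dual Period}

Let $L$ be the copy of $\SL_2$ in the first and third rows and columns of $\GL_3$. We write its elements as $2\times2$ matrices, so that
\[
n_{13}(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad n_{31}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
Fix a Haar measure on $L(\BA)$. For an idele $t$, let $\Gamma_t$ be the discrete subgroup $n_{31}(tF)$, with counting measure.

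\begin{lem}\label{lem:bessel}
Let $t,s\in\BA^\times$, $\tau=\diag(t,s,1)$ and $b\in\GL_3(\BA)$. The function $h\mapsto Q\varphi_0(\tau hb)$ on $L(\BA)$ is left $\Gamma_t$-invariant, and
\[
\int_{\Gamma_t\backslash L(\BA)}|Q\varphi_0(\tau hb)|^2\,dh\ll1,
\]
uniformly in $t$, $s$ and $b$.
\end{lem}

\begin{proof}
For a row vector $\mathbf u=(u,z)$ put $n(\mathbf u)=n_{21}(u)n_{23}(z)$. Then $h^{-1}n(\mathbf u)h=n(\mathbf uh)$ for $h\in L(\BA)$. With $\mathbf e={}^t(0,1)$, we deduce that
\[
Q\varphi_0(\delta g)=\int_{(\BA/F)^2}\varphi_0(n(\mathbf u)g)\,\psi(-\mathbf u\,\delta^{-1}\mathbf e)\,d\mathbf u,\qquad\delta\in L(F).
\]
The stabilizer of $\mathbf e$ in $L(F)$ is $\Gamma_1$. So $Q\varphi_0$ is left $\Gamma_1$-invariant, and distinct cosets $\Gamma_1\delta$ give Fourier coefficients of $\mathbf u\mapsto\varphi_0(n(\mathbf u)g)$ at distinct frequencies. By Bessel's inequality,
\[
\sum_{\delta\in\Gamma_1\backslash L(F)}|Q\varphi_0(\delta g)|^2\leqslant\sup|\varphi_0|^2.
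\]
Put $g=h\tau b$ and integrate over $h\in L(F)\backslash L(\BA)$, a space of finite volume \cite{Bor}. This gives
\[
\int_{\Gamma_1\backslash L(\BA)}|Q\varphi_0(h\tau b)|^2\,dh\ll1.
\]
Finally, the automorphism $h\mapsto\tau^{-1}h\tau$ of $L(\BA)$ preserves Haar measure and carries $\Gamma_1$ to $\Gamma_t$.
\end{proof}

The next lemma passes from such a mean square to an average along a thickened horocycle. Fix a compact neighbourhood $C$ of the identity in $L(\BA)$.

\begin{lem}\label{lem:horocycle}
Let $t\in\BA^\times$, let $M\geqslant0$ belong to $L^2(\Gamma_t\backslash L(\BA))$, and let $\eta:\BA\to[0,1]$ be measurable. Then
\[
\bigg(\int_{\BA}\int_C\eta(x)\,M(n_{13}(x)c)\,dc\,dx\bigg)^2\ll\|M\|_2^2\int_{\BA}\eta(x)\bigg(1+\frac1{\|t\|\,H(1,x)}\bigg)dx,
\]
with a constant depending only on $F$ and $C$.
\end{lem}

\begin{proof}
For $h\in L(\BA)$ put
\[
E(h)=\int_{\BA}\eta(x)\,\mathbf 1_C(n_{13}(-x)h)\,dx,\qquad E^*(h)=\sum_{\gamma\in F}E(n_{31}(t\gamma)h).
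\]
For every measurable $M'\geqslant0$ on $\Gamma_t\backslash L(\BA)$, unfolding gives
\[
\int_{\Gamma_t\backslash L(\BA)}E^*M'=\int_{L(\BA)}EM'=\int_{\BA}\int_C\eta(x)\,M'(n_{13}(x)c)\,dc\,dx.
\]
Taking $M'=M$ and applying Cauchy--Schwarz, we bound the left side of the lemma by $\|M\|_2^2\|E^*\|_2^2$. Taking $M'=E^*$, we see that it suffices to prove
\begin{equation}\label{eq:mult}
E^*(n_{13}(x)c)\ll1+\frac1{\|t\|\,H(1,x)},\qquad x\in\BA,\ c\in C.
\end{equation}

If $x$ and $x'$ both contribute to $E(h)$, then $n_{13}(x'-x)$ lies in the compact set $CC^{-1}$. Hence $E\ll1$. Moreover, $E(h)=0$ unless the bottom row of $h$ lies in $(0,1)C$. The bottom row of $n_{31}(t\gamma)n_{13}(x)c$ is
\[
(t\gamma,\,1+t\gamma x)\,c.
\]
So $\gamma$ contributes to \eqref{eq:mult} only if $t\gamma$ and $t\gamma x$ both lie in a box $\CB(q)$ that depends only on $C$. These two conditions say that $\gamma\in\CB(q')$ for an idele $q'$ with $\|q'\|=\|q\|/(\|t\|H(1,x))$. Now \eqref{eq:mult} follows from \eqref{eq:count}.
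\end{proof}

\section{Estimates for the $\GL_3$ Period}\label{sec:period}

\begin{prop}\label{prop:period}
Let $r=3$, let $\varphi$ be as in \eqref{eq:phi}, and let $0<\varepsilon<1/4$. Then
\[
P\varphi(n_{12}(\theta)a(y))\ll\|y\|^{1/4-\varepsilon}
\]
uniformly in $\theta\in\BA$ and $y\in\BA^\times$.
\end{prop}

We first record how the smoothness of $f$ limits the range of integration in Lemma \ref{lem:exchange}. Let $K$ be the compact set of matrices in $\SL_3(\BA)$ with all entries in $\CB(1)$. Define an integrable function $\omega:\BA\to[0,1]$ by
\[
\omega(x)=\prod_{v\mid\infty}(1+\|x\|_v)^{-2}\prod_{v<\infty}\mathbf 1_{\CO_v}(x_v).
\]

\begin{lem}\label{lem:decay}
There is an idele $m\in\CB(1)$, depending only on $F$ and $f$, such that
\[
Q\varphi(\tau n_{13}(x)k)\ll\omega(msx)\int_{K\supp f}|Q\varphi_0(\tau n_{13}(x)b)|\,db
\]
uniformly in $\tau=\diag(t,s,1)$, $x\in\BA$ and $k\in K$.
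\end{lem}

\begin{proof}
Put $g=\tau n_{13}(x)$. For $u\in\BA$ we have $gn_{21}(-u)=n_{13}(tx)n_{21}(-su/t)\tau$. Hence \eqref{eq:phase} and \eqref{eq:phi} give
\[
\psi(sxu)\,Q\varphi(gk)=Q\varphi(gn_{21}(-u)k)=\int f(k^{-1}n_{21}(u)b)\,Q\varphi_0(gb)\,db.
\]
The function $f$ is left invariant under an open subgroup of $\GL_3(\BA_f)$, and $K$ is compact. So the right side is constant for $u$ in a fixed open subgroup of $\BA_f$. Thus $Q\varphi(gk)=0$ unless the finite part of $sx$ lies in the annihilator of that subgroup, which is compact. Choose $m$ to be a common denominator for this compact set.

Next let $u\in F_\infty$. Each derivative of $u\mapsto f(k^{-1}n_{21}(u)b)$ at $u=0$ is bounded uniformly in $k\in K$ and $b$, and it vanishes unless $b\in K\supp f$. Differentiating the identity at $u=0$, we find that
\[
p\big((sx)_\infty\big)\,Q\varphi(gk)\ll_p\int_{K\supp f}|Q\varphi_0(gb)|\,db
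\]
for every polynomial $p$ on the real vector space $F_\infty$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
As $P\varphi$ is bounded, we may assume that $\|y\|$ is small. As $P\varphi$ is left $n_{12}(F)$-invariant, Lemma \ref{lem:dirichlet} allows us to assume that $H(y,\theta)\ll\|y\|^{1/2}$.

At each place $v$, use the first of the factorizations
\[
\begin{pmatrix}y&\theta\\0&1\end{pmatrix}
=\begin{pmatrix}y&0\\0&1\end{pmatrix}\begin{pmatrix}1&\theta/y\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\1/\theta&1\end{pmatrix}\begin{pmatrix}\theta&0\\0&y/\theta\end{pmatrix}\begin{pmatrix}y/\theta&1\\-1&0\end{pmatrix}
\]
if $\|\theta\|_v\leqslant\|y\|_v$, as is the case for almost all $v$, and the second otherwise. This gives
\[
n_{12}(\theta)a(y)=n_{21}(u)\,\tau k,\qquad u\in\BA,\quad\tau=\diag(t,s,1),\quad k\in K,
\]
where $ts=y$, $s\in\CB(1)$ and $\|t\|=H(y,\theta)$. In particular,
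\begin{equation}\label{eq:ts}
\|t\|\ll\|y\|^{1/2}\ll\|s\|.
\end{equation}
Apply Lemma \ref{lem:exchange}, remove $n_{21}(u)$ by \eqref{eq:phase}, and replace $x$ by $tx$. We obtain
\[
|P\varphi(n_{12}(\theta)a(y))|\leqslant\|t\|\int_{\BA}|Q\varphi(\tau n_{13}(x)k)|\,dx.
\]

Let $B$ be the fixed compact set $C^{-1}K\supp f$, and put
\[
M(h)=\int_B|Q\varphi_0(\tau hb)|\,db,\qquad h\in\Gamma_t\backslash L(\BA).
\]
Then $\|M\|_2\ll1$ by Cauchy--Schwarz and Lemma \ref{lem:bessel}. Write $\sigma=ms$, so that $\sigma\in\CB(1)$ and $\|\sigma\|\asymp\|s\|$. For every $c\in C$ we have $cB\supset K\supp f$, so Lemma \ref{lem:decay} gives
\[
Q\varphi(\tau n_{13}(x)k)\ll\omega(\sigma x)\,M(n_{13}(x)c).
\]
Average this over $c\in C$ and apply Lemma \ref{lem:horocycle} with $\eta(x)=\omega(\sigma x)$. The result is
\begin{equation}\label{eq:two}
|P\varphi(n_{12}(\theta)a(y))|^2\ll\|t\|^2\int_{\BA}\omega(\sigma x)\,dx+\|t\|\int_{\BA}\frac{\omega(\sigma x)}{H(1,x)}\,dx.
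\end{equation}

The first integral is $O(1/\|s\|)$. Up to a constant, the second is a product of local integrals in which each $\CO_v$ has volume $1$. The factor at a finite place is
\[
\int_{\|\sigma x\|_v\leqslant1}\frac{dx}{\max\{1,\|x\|_v\}}\leqslant1+\mathrm{ord}_v\,\sigma,
\]
and the factor at an archimedean place is
\[
\int_{F_v}\frac{(1+\|\sigma x\|_v)^{-2}}{\max\{1,\|x\|_v\}}\,dx\ll1+\log\frac1{\|\sigma\|_v}.
\]
By the divisor bound for ideals, the product is $O(\|s\|^{-\varepsilon})$. In view of \eqref{eq:ts}, the right side of \eqref{eq:two} is therefore
\[
\ll\|t\|^2\|s\|^{-1}+\|t\|\,\|s\|^{-\varepsilon}\ll\|y\|^{1/2-\varepsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}

We may assume that $\varepsilon<1/4$. Put $\kappa=1/2$ if $r=2$, and $\kappa=3/4+\varepsilon/N$ if $r=3$. For a weight $w$ such that the series converges absolutely, write
\[
\CS(w)=\sup_{\theta\in F_\infty}\bigg|\sum_{0\neq\gamma\in\CO'}A_\pi(\gamma\frD)\,e(\Tr(\theta\gamma))\,w(\gamma)\bigg|.
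\]
Combine Lemma \ref{lem:expansion} with the boundedness of $\varphi$ if $r=2$, and with Proposition \ref{prop:period} if $r=3$. This gives
\begin{equation}\label{eq:V}
\CS\big(V(\cdot/Y)\big)\ll\|Y\|^\kappa\qquad\text{for all }Y\in F_\infty^\times.
\end{equation}

It remains to change the weight. For $\phi\in L^1(F_\infty)$ let $\widehat\phi(y)=\int\phi(x)e(\Tr(xy))\,dx$. Multiplying a weight by $\widehat\phi$ amounts to averaging over shifts of $\theta$, so
\begin{equation}\label{eq:wiener}
\CS(\widehat\phi\,w)\leqslant\|\phi\|_1\,\CS(w).
\end{equation}
Note also that dilating $\widehat\phi$ by an element of $F_\infty^\times$ does not change $\|\phi\|_1$.

\begin{lem}\label{lem:weights}
Let $R>0$ and $\phi\in L^1(F_\infty)$. Suppose that the restriction of $\widehat\phi$ to $\CO'$ is supported where $|\gamma_v|\leqslant R$ for all $v\mid\infty$. Then $\CS(\widehat\phi)\ll R^{N\kappa}\|\phi\|_1$.
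\end{lem}

\begin{proof}
Fix $\rho\in C_c^\infty(F_\infty^\times)$ with $\int\rho(y)\,d^\times y=1$, supported so close to $1$ that $V(y)\neq0$ and $1/2\leqslant|y_v|\leqslant2$ on its support. Then $\rho/V$ lies in $C_c^\infty(F_\infty)$, so it is the Fourier transform of an integrable function. By \eqref{eq:V} and \eqref{eq:wiener}, we have $\CS(\rho(\cdot/Y))\ll\|Y\|^\kappa$ for all $Y\in F_\infty^\times$.

Let $\Omega=\{Y\in F_\infty^\times:|Y_v|\leqslant2R\text{ for all }v\mid\infty\}$, and put
\[
w_R(x)=\int_\Omega\rho(x/Y)\,d^\times Y.
\]
The integrand vanishes unless all $|x_v|\leqslant4R$, so only finitely many $\gamma\in\CO'$ are involved. Since $\kappa>0$,
\[
\CS(w_R)\ll\int_\Omega\|Y\|^\kappa\,d^\times Y\ll R^{N\kappa}.
\]
Moreover, $w_R(x)=1$ whenever $0<|x_v|\leqslant R$ for all $v\mid\infty$. Hence $\widehat\phi=\widehat\phi\,w_R$ on $\CO'\smallsetminus\{0\}$, and \eqref{eq:wiener} completes the proof.
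\end{proof}

Now let $w$ be as in Theorem \ref{thm:smooth}. The function $x\mapsto w(Tx)$ has bounded support and bounded derivatives, uniformly in $T$. Integrating by parts $N+1$ times, we see that its inverse Fourier transform has $L^1$-norm $O(1)$. Thus $w=\widehat\phi$ with $\|\phi\|_1\ll1$, and Lemma \ref{lem:weights} with $R=\varDelta T$ proves the theorem. \qed

\section{Proof of Theorem \ref{thm:main}}

Use the coordinates $x_j=\Tr(x\gamma_j)$ on $F_\infty$, and let $D(\xi)=\sum_{|n|\leqslant T/2}e(-n\xi)$ be the Dirichlet kernel. For $\gamma=\sum_j n_j\gamma_j\in\CO'$ we have $\Tr(x\gamma)=\sum_j n_jx_j$. Hence
\[
\mathbf 1_{T\varPi'}(\gamma)=\int_{[0,1]^N}D(x_1)\cdots D(x_N)\,e(\Tr(x\gamma))\,dx_1\cdots dx_N.
\]
Removing a facet of $\varPi'$ deletes at most one term from one of the kernels. In every case each kernel has $L^1$-norm $O(\log T)$ on $[0,1]$. So $\mathbf 1_{T\varPi'}$ agrees on $\CO'$ with a function $\widehat\phi$ for which $\|\phi\|_1\ll(\log T)^N$. By Lemma \ref{lem:weights} with $R\asymp T$,
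\[
\CS(\mathbf 1_{T\varPi'})\ll T^{N\kappa}(\log T)^N.
\]
For $r=2$ this is the assertion. For $r=3$ we absorb the logarithm by starting from a smaller $\varepsilon$. \qed

\begin{rem}
The hypotheses at the finite places served only to define the coefficients and to make the central character unitary. Suppose that $\pi$ is any cuspidal representation with unitary central character, and replace $W_{\mathrm o}$ in \eqref{eq:A} by any vector in the Whittaker model of its finite part. In Lemma \ref{lem:expansion}, use a compact open subgroup fixing this vector, and replace $\CO'$ by a fractional ideal that supports the coefficients. Both theorems then follow as before. In particular, they hold at any fixed level and in every ideal class.
\end{rem}

\appendix

\section{Dirichlet Approximation for Adeles}

\begin{lem}\label{lem:dirichlet}
Let $\theta\in\BA$ and $y\in\BA^\times$, with $\|y\|$ sufficiently small in terms of $F$. Then there is $\xi\in F$ such that $H(y,\theta+\xi)\ll_F\|y\|^{1/2}$.
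\end{lem}

\begin{proof}
Choose an idele $q$ with $\vol(\CB(q))^2=2\|y\|$. The set
\[
\{(x,x')\in\BA^2:xy\in\CB(q),\ x\theta+x'\in\CB(q)\}
\]
has volume $2$, so two of its points differ by a nonzero $(\beta,\alpha)\in F^2$. Then $\beta y$ and $\beta\theta+\alpha$ lie in $\CB(q')$, where $q'$ is obtained by doubling the archimedean components of $q$. We have $\|q'\|\ll\|y\|^{1/2}$, so we may assume that $\|q'\|<1$. By the product formula, $\CB(q')$ then contains no nonzero element of $F$, which forces $\beta\neq0$. The product formula also gives
\[
H(y,\theta+\alpha/\beta)=H(\beta y,\beta\theta+\alpha)\leqslant\|q'\|.\qedhere
\]
\end{proof}

\end{document}
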